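\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Optimal bounds for the Morse index]{Optimal lower bounds for the Morse index of radial nodal solutions of planar Hénon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B05; 35J61; 34B24}
\keywords{Hénon equation; Nodal solutions; Morse index; Bessel functions}

\begin{abstract}
Let $u$ be a radial solution with $n$ nodal sets of
\[
-\Delta u=|x|^\alpha|u|^{p-1}u \ \ \text{in}\ \ B,\qquad u=0\ \ \text{on}\ \ \partial B,
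\]
where $B\subset\R^2$ is the unit disc, $\alpha\ge0$ and $p>1$. We prove that the Morse index of $u$ is at least the number $M(n,\alpha)\sim\frac{\pi^2}{8}(\alpha+2)n^2$ of Dirichlet eigenvalues of $-|x|^{-\alpha}\Delta$ which do not exceed the $n$-th radial one. This holds for every $n$ if $p\ge5/2$, and for every $p>1$ if $n$ exceeds an absolute constant. In the latter case $M(n,\alpha)$ is exactly the minimum of the Morse index over $p>1$. We also give an explicit bound, quadratic in $n$, valid for all $p$, $n$, $\alpha$ in balls and annuli. In contrast, for general nonlinearities $|x|^\alpha f(u)$ we show that the known bounds, which are linear in $n$, are attained for all $n$ and $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a ball or an annulus centered at the origin, let $\alpha\ge0$ and $f\in C^1(\R)$. We study classical radial solutions of
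\begin{equation}\label{general}
-\Delta u=|x|^\alpha f(u)\ \ \text{in}\ \ \Omega,\qquad u=0\ \ \text{on}\ \ \partial\Omega,
\end{equation}
with $n\ge2$ nodal sets. The model case is the Hénon equation
\begin{equation}\label{henon}
-\Delta u=|x|^\alpha|u|^{p-1}u\ \ \text{in}\ \ \Omega,\qquad u=0\ \ \text{on}\ \ \partial\Omega,\qquad p>1.
\end{equation}
The Morse index $m(u)$ is the number of negative Dirichlet eigenvalues, with multiplicity, of $-\Delta-|x|^\alpha f'(u)$. We ask how small it can be for given $n$ and $\alpha$. Throughout, $B$ is the unit disc and
\[
a=\frac{\alpha+2}{2}.
\]

For $\alpha=0$, Aftalion and Pacella \cite{AP} proved that $m(u)\ge3$. Moreira dos Santos and Pacella \cite{MP} extended this to $\alpha>0$ and obtained $m(u)\ge\alpha+3$ for even $\alpha$. Under the superlinearity condition
\begin{equation}\label{super}
f'(u)>f(u)/u\qquad\forall\,u\ne0,
\end{equation}
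their bounds are $n+2$ and $n+\alpha+2$. These were improved by De Marchis, Ianni and Pacella \cite{DIP} for $\alpha=0$, and by Amadori and Gladiali \cite[Theorem 1.1]{AG2} for all $\alpha$. In the plane the result is as follows.

\begin{theoremA}
A radial solution of \eqref{general} with $n$ nodal sets satisfies
\begin{equation}\label{AGa}
m(u)\ge(n-1)(1+2\lfloor a\rfloor).
\end{equation}
If \eqref{super} holds, then its radial Morse index is at least $n$ and
\begin{equation}\label{AGb}
m(u)\ge n+2(n-1)\lfloor a\rfloor .
\end{equation}
\end{theoremA}

Da Silva and Moreira dos Santos gave further bounds, in terms of the Morse index of an associated autonomous problem \cite{SM1} and for large $\alpha$ \cite{SM2}. For \eqref{henon} in $B$, the index has been computed for $p$ close to $1$ in \cite{GI,A} and for $p$ large in \cite{DIP2,ADI}, apart from some exceptional values of $\alpha$. For instance, it equals $4n^2-n-2$ if $\alpha=0$ and $p$ is large. These ranges of $p$ are not explicit and depend on $n$ and $\alpha$. For a given $p$, the explicit lower bounds that we know of are linear in $n$.

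Let $j_{\nu,i}$ be the $i$-th positive zero of the Bessel function $J_\nu$. The Dirichlet eigenvalues of $-\Delta w=\lambda|x|^\alpha w$ in $B$ are $(a\,j_{|\ell|/a,i})^2$, with $\ell\in\Z$ and $i\ge1$. Hence
\[
M(n,\alpha):=\#\{(\ell,i):\ \ell\in\Z,\ i\ge1,\ j_{|\ell|/a,i}\le j_{0,n}\}
\]
counts the eigenvalues up to the $n$-th radial one. This number appears in our main result.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $\alpha\ge0$, $p>1$, and let $u$ be a radial solution of \eqref{henon} in $B$ with $n\ge2$ nodal sets. If $p\ge5/2$ or $n\ge n_0$, then
\begin{equation}\label{optimal}
m(u)\ge M(n,\alpha).
\end{equation}
For every $n\ge n_0$ and $\alpha\ge0$, equality holds when $p$ is close to $1$.
\end{theorem}

By Weyl's law, $M(n,\alpha)\sim\frac{\pi^2}8(\alpha+2)n^2$ as $n\to\infty$. Since $j_{2,i}<j_{0,i+1}$, we also have $M(n,\alpha)\ge n+2(n-1)\lfloor 2a\rfloor$, so \eqref{optimal} is always strictly stronger than \eqref{AGb}. For $\alpha=0$ and $n=2,3,4$ it gives $6,15,30$ instead of $4,7,10$. The opposite inequality for $p$ near $1$ comes from Amadori's analysis \cite{A}; the new part is the lower bound.

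\begin{remark}
We expect \eqref{optimal} to hold for all $n$ and $p$, but we do not prove it when both $1<p<5/2$ and $n<n_0$. We have not computed $n_0$.
\end{remark}

The case $p\ge5/2$ rests on an explicit estimate, which needs no restriction on the parameters and also covers annuli.

\begin{theorem}\label{explicit}
Let $\alpha\ge0$, $p>1$, and let $u$ be a radial solution of \eqref{henon} with $n\ge2$ nodal sets. Then
\[
m(u)\ge n+2\sum_{k=1}^{n-1}\lfloor a\,d_p\,k\rfloor,\qquad
d_p:=\frac{4\sqrt{p-1}}{p+3}\max\{\pi,\sqrt{p+1}\}.
\]
\end{theorem}

Note that $d_p\to4$ as $p\to\infty$, which reproduces the leading term of the formula in \cite{ADI}.

Our last result explains why we restrict ourselves to powers: for general $f$, Theorem A cannot be improved. In dimension three or higher and for $\alpha=0$, the analogue of \eqref{AGb} is attained by almost critical powers \cite{DIP}. In the plane we use different nonlinearities.

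\begin{theorem}\label{attained}
Let $\alpha\ge0$, $n\ge2$ and $\Omega=B$. There are $f\in C^2(\R)$ and a radial solution of \eqref{general} with $n$ nodal sets for which \eqref{AGa} is an equality. The same is true of \eqref{AGb}, with an odd $f\in C^2(\R)$ satisfying \eqref{super}.
\end{theorem}

As in \cite{MP}, we carry negative directions from one problem to another by changes of variables. Here the reference problem is the linear one, $p=1$. The difficulty is that \eqref{optimal} becomes an equality as $p\to1$, so all errors must be of order $p-1$, uniformly in $n$.

Section \ref{s2} reduces the problem to one dimension. In Section \ref{s3} we estimate the nodal radii and prove Theorem \ref{explicit}, together with Theorem \ref{main} for $p\ge5/2$. The proof of Theorem \ref{main} is completed in Section \ref{s4}. Section \ref{s5} contains the examples of Theorem \ref{attained}.

\section{Preliminary results}\label{s2}

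\subsection{A logarithmic change of variable}
We recall the decomposition of \cite{GGN,AG1}, written in a logarithmic variable. For a radial solution $u$ of \eqref{general} set $v(t)=u(x)$, where $|x|^a=ae^t$. Then
\begin{equation}\label{ode}
v''+e^{2t}f(v)=0\quad\text{in}\quad I=(T_0,T_n),
\end{equation}
where $T_0<T_1<\dots<T_n$ are the endpoints of the nodal intervals. For a ball, $T_0=-\infty$ and $v(-\infty)=u(0)$. For $\beta\ge0$ let
\[
Q_\beta(\psi)=\int_I\psi'^2+\big(\beta^2-e^{2t}f'(v)\big)\psi^2\,dt,\qquad\psi\in H^1_0(I),
\]
and let $N(\beta)$ be the maximal dimension of a subspace on which $Q_\beta$ is negative definite. If $-\beta_1^2<-\beta_2^2<\dots$ are the negative eigenvalues of $Q_0$, with $\beta_i>0$, then $N(\beta)=\#\{i:\beta_i>\beta\}$.

On functions $\psi(t)e^{\mathrm i\ell\theta}$, the quadratic form of the linearized operator is a positive multiple of $Q_{|\ell|/a}$. Since functions vanishing near the origin are dense in $H^1_0(\Omega)$,
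\begin{equation}\label{formula}
m(u)=\sum_{\ell\in\Z}N(|\ell|/a)=\sum_i\big(2\lceil a\beta_i\rceil-1\big).
\end{equation}

For a ball, the equation $\psi''+(e^{2t}f'(v)-\beta^2)\psi=0$ has, up to a factor, one solution $\psi_\beta$ which is bounded at $-\infty$. By Sturm's oscillation theorem, $N(\beta)$ is the number of zeros of $\psi_\beta$ in $I$.

For \eqref{henon} in $B$ we have $N(0)=n$ by \cite[Theorem 1.3]{AG2}. Moreover $\psi_1=e^{-t}v'$ has $n-1$ zeros in $I$, so $0<\beta_n\le1$.

\subsection{Comparison with the linear problem}
Set $R=j_{0,n}$. Since $j_{\nu,i}$ increases with $\nu$, there are unique $\beta_1^*>\dots>\beta_n^*=0$ with $j_{\beta_i^*,i}=R$. We have $\beta^*_{n-1}>1$ and
\[
N_*(\beta):=\#\{i:j_{\beta,i}\le R\}=\#\{i:\beta_i^*\ge\beta\},\qquad
M(n,\alpha)=\sum_{i=1}^n\big(2\lfloor a\beta_i^*\rfloor+1\big).
\]

\begin{lemma}\label{criterion}
For \eqref{henon} in $B$, each of the following conditions implies \eqref{optimal}:
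\begin{enumerate}[i)]
\item $\beta_i>\beta_i^*$ for all $i<n$;
\item $\sum_{i<n}(\beta_i-\beta_i^*)>n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{formula}, $m(u)-M(n,\alpha)\ge2\sum_{i<n}(\lceil a\beta_i\rceil-\lfloor a\beta_i^*\rfloor-1)$. Under i) all terms are nonnegative. Under ii) the sum is an integer larger than $a(n-2)-(n-1)\ge-1$.
\end{proof}

We use the following classical facts \cite[Chapter XV]{W}. For fixed $\nu$, $j_{\nu,i}=\pi i+O(1)$. For large $\nu$,
\begin{equation}\label{airy}
\nu+\nu^{1/3}\le j_{\nu,1}\le\nu+2\nu^{1/3}.
\end{equation}
Finally, $\pi(n-1)<R<\pi(n-0.24)$ for $n\ge2$. The upper bound holds because $j_{0,2}=5.520\ldots$ and consecutive zeros of $J_0$ are less than $\pi$ apart.

\begin{lemma}\label{bessel}
We have $\sum_{i<n}\beta_i^*\le R^2/8$. If $1\le k<n\le9$, then $\beta^*_{n-k}<2.79\,k$.
\end{lemma}
\begin{proof}
The function $G(z)=\sqrt{1-z^2}-z\arccos z$ is convex and decreasing on $[0,1]$, with integral $\pi/8$. By \cite[Proposition 3.1]{FLPS},
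\begin{equation}\label{flps}
j_{\nu,i}\le r\quad\Longrightarrow\quad i-\tfrac14\le\tfrac r\pi\,G(\nu/r).
\end{equation}
The inverse $F$ of $\nu\mapsto\frac R\pi G(\nu/R)$ is convex and decreasing, with integral $R^2/8$. So $\beta_i^*\le F(i-\frac14)\le F(i-\frac12)\le\int_{i-1}^iF$, which gives the first claim.

If $\beta_{n-k}^*\ge2.79\,k$, then \eqref{flps} gives
\[
(n-0.24)\,G\Big(\frac{2.79\,k}{\pi(n-0.24)}\Big)-n+k+\frac14\ge0 .
\]
The left-hand side is convex in $(n,k)$. At $(2,1)$, $(9,1)$, $(9,8)$ it is less than $-0.15$, $-0.33$, $-0.06$, respectively. Hence it is negative on the triangle with these vertices, which proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{explicit}}\label{s3}

In this section and the next, $f(u)=|u|^{p-1}u$ and
\[
\e=p-1,\qquad q=p+1,\qquad\gamma=\frac4{p+3}.
\]
With $Y=e^{2t}|v|^\e$ and $E=v'^2+\frac2qYv^2$ we have $v''=-Yv$ and $E'=\frac4qYv^2$. Since $E'\le2E$, the solution extends to all $t>T_0$. We continue to number its zeros $T_k$, and we set $L_k=T_{k+1}-T_k$. For a ball $1/L_0=0$.

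The next lemma compares $v$ with a projective reflection of itself. The use of the quotient of two solutions together with their energies is borrowed from uniqueness proofs for positive radial solutions; see for instance \cite{SW}.

\begin{lemma}\label{length}
The function $v$ has infinitely many zeros, and $1/L_k\ge1/L_{k-1}+\gamma$ for $k\ge1$. In particular $L_k\le1/(\gamma k)$.
\end{lemma}
\begin{proof}
After translating $t$ and multiplying $v$ by a constant, we may assume $T_k=0$ and $v'(0)>0$. Define $l$ by $1/l=1/L_{k-1}+\gamma$ and set
\[
\tilde v(t)=-(1-\gamma t)\,v\Big(\frac{-t}{1-\gamma t}\Big),\qquad0\le t<l.
\]
Then $\tilde v>0$ on $(0,l)$, $\tilde v(0)=0$, $\tilde v'(0)=v'(0)$, and $\tilde v\to0$ as $t\to l$. A computation gives $\tilde v''=-\tilde Y\tilde v$, where
\[
\tilde Y=\Gamma\tilde v^\e,\qquad\Gamma=(1-\gamma t)^{-4/\gamma}e^{-2t/(1-\gamma t)},\qquad
\frac{\Gamma'}\Gamma=2-2\Big(\frac{\gamma t}{1-\gamma t}\Big)^2 .
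\]
Hence $\tilde E=\tilde v'^2+\frac2q\tilde Y\tilde v^2$ satisfies $\tilde E'\le\frac4q\tilde Y\tilde v^2$.

Suppose that $v>0$ on $(0,l]$. Then $r=v/\tilde v$ satisfies $r(0)=1$, $r\to\infty$ as $t\to l$, and
\begin{equation}\label{wronski}
(\tilde v^2r')'=-(Y-\tilde Y)v\tilde v .
\end{equation}
Near $0$ we have $Y/\tilde Y=r^\e\big(1+\frac23\gamma^2t^3+O(t^4)\big)$. From \eqref{wronski} we get first $r-1=O(t^2)$, hence $Y-\tilde Y=O(t^2)$, and then $r-1=O(t^4)$. Therefore $Y>\tilde Y$ and $r'<0$ for small $t>0$.

Let $t_*\in(0,l)$ be the first zero of $r'$, and $r_*=r(t_*)<1$. At $t_*$ we have $v'=r_*\tilde v'$ and, by \eqref{wronski}, $Y\le\tilde Y$. So $E(t_*)\le r_*^2\tilde E(t_*)$. On the other hand, multiplying \eqref{wronski} by $r$ gives $\int_0^{t_*}(Y-\tilde Y)v^2=\int_0^{t_*}\tilde v^2r'^2\ge0$. Thus
\[
E(t_*)=v'(0)^2+\frac4q\int_0^{t_*}Yv^2\ge v'(0)^2+\frac{4r_*^2}q\int_0^{t_*}\tilde Y\tilde v^2>r_*^2\tilde E(t_*),
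\]
a contradiction.
\end{proof}

\begin{proposition}\label{cells}
We have $\beta_{n-k}>d_p\,k$ for $1\le k\le n-1$.
\end{proposition}
\begin{proof}
It suffices to find, for every $k\ge1$, a function $\psi\in H_0^1(T_k,T_{k+1})$ with
\begin{equation}\label{cell}
Q_0(\psi)<-\frac{\e\max\{\pi^2,q\}}{L_k^2}\int\psi^2 .
\end{equation}
Indeed, by Lemma \ref{length} the functions with indices $k,\dots,n-1$ then span a space on which $Q_{d_pk}$ is negative definite.

We may assume $v>0$ on $(T_k,T_{k+1})$. On this interval, Wirtinger's inequality gives $Q_0(v)=-\e\int v'^2<-\e\pi^2L_k^{-2}\int v^2$. It is strict because $Y$ is not constant.

Next take $\psi=e^{\e\gamma t/4}v^{q/2}$, which satisfies
\begin{equation}\label{second}
\frac{\psi''+pY\psi}{\psi}=\Big(\frac{\e\gamma}4\Big)^2+\frac{q\e}4\,\frac{E+\gamma vv'}{v^2}.
\end{equation}
Fix $t$ in the interval and put $l_-=t-T_k$, $l_+=T_{k+1}-t$, so that $\gamma l_+<1$. Since
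\[
\frac{d}{ds}\Big[\big(1-\gamma(s-t)\big)E(s)+\gamma v(s)v'(s)\Big]=-\frac{4\gamma}q(s-t)Y(s)v(s)^2,
\]
the expression in brackets is largest at $s=t$. By concavity, $v(t)^2\le l_-^2E(T_k)$ and $v(t)^2\le l_+^2E(T_{k+1})$. Hence, at $t$,
\[
\frac{E+\gamma vv'}{v^2}\ge\max\Big\{\frac{1+\gamma l_-}{l_-^2},\frac{1-\gamma l_+}{l_+^2}\Big\}\ge\frac1{l_-l_+}\ge\frac4{L_k^2},
\]
where we averaged the two numbers with weights $l_-/L_k$ and $l_+/L_k$. Now \eqref{second} gives $Q_0(\psi)<-q\e L_k^{-2}\int\psi^2$, and \eqref{cell} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{explicit}}]
By Theorem A, $N(0)\ge n$. Insert Proposition \ref{cells} into \eqref{formula}.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{optimal} for $p\ge5/2$}]
The function $d_p$ increases on $(1,5]$, decreases on $[5,\pi^2-1]$ and increases afterwards. Since $d_{5/2}>2.79$ and $d_{\pi^2-1}>2.9$, we have $d_p>2.79$ for $p\ge5/2$. If $n\le9$, Proposition \ref{cells} and Lemma \ref{bessel} give condition i) of Lemma \ref{criterion}. If $n\ge10$, they give
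\[
\sum_{i<n}(\beta_i-\beta_i^*)-(n-2)>1.395\,n(n-1)-\frac{\pi^2}8(n-0.24)^2-(n-2).
\]
The right-hand side exceeds $0.03$ at $n=10$ and increases for $n\ge10$. So condition ii) holds.
\end{proof}

\section{Further changes of variables: proof of Theorem \ref{main}}\label{s4}

From now on $\Omega=B$ and $0<\e\le3/2$. The positive constants $c$, $C$ and those implied by $O(\cdot)$ are absolute. In particular they do not depend on $p$, $n$, $\alpha$ or $\beta$. The same applies to the words ``large'' and ``small''.

\subsection{Reduction to an asymptotically periodic potential}
Define $\lambda$ by $\sqrt{2\lambda/q}=\frac2\pi\int_0^1(1-z^q)^{-1/2}dz$, and let $w$ solve
\[
w''+\lambda|w|^\e w=0,\qquad w(0)=0,\quad w'(0)=\sqrt{2\lambda/q}.
\]
Then $w$ has the symmetries of the sine function and increases from $0$ to $1$ on $[0,\pi/2]$. We have $\lambda=1+O(\e)$, and $w=\sin+\,O(\e)$ in $C^1$. For bounded $z\ne0$,
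\begin{equation}\label{log}
\big||z|^\e-1\big|\le C\e\,\big|\log|z|\big| .
\end{equation}
So the $\pi$-periodic function $W=p\lambda|w|^\e$ satisfies $\int_0^\pi|W-1|\le C\e$.

Assume $u(0)>0$. We make the Emden--Fowler substitution $\sigma=c_1e^{\gamma t}$, $y=c_2\sqrt\sigma\,v$. For each $c_1>0$ there is $c_2>0$ such that
\[
y''+\frac y{4\sigma^2}+\lambda|y|^\e y=0,\qquad\sigma>0 .
\]
Let $\sigma_n$ be the $n$-th positive zero of $y$ and $V=p\lambda|y|^\e$. With $\chi=\sqrt\sigma\,\psi$ we have $Q_\beta(\psi)=\gamma\mathcal Q_\beta(\chi)$, where
\[
\mathcal Q_\beta(\chi)=\int_0^{\sigma_n}\chi'^2+\Big(\frac{\beta^2\gamma^{-2}-1/4}{\sigma^2}-V\Big)\chi^2\,d\sigma .
\]
Define an amplitude $A(\sigma)>0$ and a phase $\xi(\sigma)$ by
\[
y=A\,w(\xi),\qquad y'=A^{q/2}w'(\xi),\qquad\xi(\sigma_n)=n\pi .
\]
The counterpart of $y$ for $p=1$ is $y_*=\sqrt{\pi\sigma/2}\,J_0(\sigma)$.

\begin{lemma}\label{asymptotics}
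There are an absolute constant $\sigma_0\geq 1$ and a choice of $c_1$ such that, for $\sigma\ge\sigma_0$, we have $\xi'\ge1/2$ and
\[
A^\e=1+O(\e\sigma^{-2}),\qquad\xi'=1+O(\sigma^{-2}),\qquad|y-y_*|+|y'-y_*'|\le C\e .
\]
Moreover $\int_0^{\sigma_0}|V-1|\le C\e$, and $\sigma_n=R+O(\e)$ for large $n$.
\end{lemma}
\begin{proof}
With $\omega=A^{\e/2}$, the equation for $y$ becomes
\begin{equation}\label{polar}
\frac{A'}A=-\frac{w(\xi)w'(\xi)}{4\lambda\omega\sigma^2},\qquad
\omega'=-\frac{\e\,w(\xi)w'(\xi)}{8\lambda\sigma^2},\qquad
\xi'=\omega+\frac{w(\xi)^2}{4\lambda\omega\sigma^2}.
\end{equation}
First choose $c_1$ so that $y/\sqrt\sigma\to1$ as $\sigma\to0$, and include the case $p=1$ with the same normalization. On each bounded interval, $y/\sqrt\sigma$ depends continuously in $C^1$ on $p\in[1,5/2]$, and equals $J_0+O(\e)$ by Gronwall's lemma.

Since $|\omega'|\le C\sigma^{-2}$, the function $\omega$ tends to a limit $\omega_\infty$, uniformly in $p$. If $\omega_\infty=0$, then $p>1$ and $|y|^\e\le\omega^2\le C\sigma^{-2}$. Sturm comparison would give $\sigma_{k+1}/\sigma_k\ge1+c$ for large $k$, against Lemma \ref{length}. By compactness, $c\le\omega\le C$ for $\sigma\ge1$. Then \eqref{polar} gives $c\le A\le C$, the existence of a limit $A_\infty$, and $\omega_\infty=1+O(\e)$.

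Now replace $y$ by $A_\infty^{-1}y(\sigma/\omega_\infty)$, which amounts to changing $c_1$. Then $A\to1$, so $\xi'=1+O(\sigma^{-1})$, and we fix $\sigma_0$ large. Since $w(\xi)w'(\xi)=\frac12\frac d{d\sigma}w(\xi)^2+O(\sigma^{-1})$, an integration by parts in the equation for $\omega$ gives $\omega=1+O(\e\sigma^{-2})$. Therefore
\[
\xi'=1+\frac{\sin^2\xi}{4\sigma^2}+O(\e\sigma^{-2}),\qquad
\frac{A'}A=-\frac{\sin\xi\cos\xi}{4\sigma^2}+O(\e\sigma^{-2}).
\]
The number $\xi(\sigma_0)$ differs by $O(\e)$ from its value for $p=1$. Since $\sigma^{-2}$ is integrable, Gronwall's lemma gives the same for $\xi$ on $[\sigma_0,\infty)$. Integrating from infinity, we get it for $A$ as well. This yields the estimates for $y$, $y'$ and $\sigma_n$.

Finally, the zeros of $y/\sqrt\sigma$ are simple, so $\int_0^{\sigma_0}|\log|y||\le C$ by compactness. The estimate for $V$ follows from \eqref{log}.
\end{proof}

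We redefine $\xi$ on $[0,\sigma_0]$ as the affine function of slope $1$ with the same value at $\sigma_0$. Then, for all $\sigma\ge0$,
\begin{equation}\label{close}
|\xi'-1|\le\frac C{(1+\sigma)^2},\qquad\int_\sigma^{\sigma+1}|V-W(\xi)|\le\frac{C\e}{(1+\sigma)^2}.
\end{equation}

\subsection{The periodic problem}
Let $-b^2$ be the first $\pi$-periodic eigenvalue of $-d^2/d\xi^2-W$, with $b>0$. Let $h>0$ be its eigenfunction, which is even, and set $\eta=h'/h$. The first inequality below is the key point of the proof: it compensates exactly for the factor $\gamma^{-2}$ in $\mathcal Q_\beta$.

\begin{lemma}\label{ground}
We have $1/\gamma\le b\le1+C\e$. Moreover $h'\ge0$ on $[0,\pi/2]$, and $\sup|\eta|+\int_0^\pi|\eta'|\le C\e$.
\end{lemma}
\begin{proof}
Set $\vartheta=(4+\e)/8$, $\nu=2\sqrt{\vartheta(1-\vartheta)}$, $Z=\sqrt{1-\vartheta}\,w'+\mathrm i\sqrt\vartheta\,w$ and $I_0=\int_0^\pi w'^2$. From $w''=-Ww/p$, $w'''=-Ww'$ and Wirtinger's inequality,
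\[
\int_0^\pi|Z'|^2-W|Z|^2=-\e\vartheta I_0,\qquad\int_0^\pi\operatorname{Im}(\bar ZZ')=\nu I_0,\qquad\int_0^\pi|Z|^2\le I_0 .
\]
The function $|Z|$ is $\pi$-periodic and $\big||Z|'\big|\le|Z'-\mathrm i\nu Z|$. Hence
\[
-b^2\int_0^\pi|Z|^2\le-(\e\vartheta+2\nu^2)I_0+\nu^2\int_0^\pi|Z|^2\le-(\e\vartheta+\nu^2)\int_0^\pi|Z|^2,
\]
and $\e\vartheta+\nu^2=(4+\e)^2/16=\gamma^{-2}$. Also $b^2\le\max W=1+O(\e)$.

On $[0,\pi/2]$ the function $W$ increases, so $h''=(b^2-W)h$ is first positive and then negative. As $h'(0)=h'(\pi/2)=0$, we get $h'\ge0$. The bounds on $\eta$ now follow from $\eta'=b^2-W-\eta^2$.
\end{proof}

Let $U$ be the multiple of $w'/h$ with $U(0)=1$. Then $U'(0)=0$ and $(h^2U')'=-b^2h^2U$, so $U$ decreases from $1$ to $0$ on $[0,\pi/2]$. On this interval we define
\[
\tau=\arccos U,\qquad P=h^2\tau',\qquad\rho=b^2h^2/\tau',\qquad H=bh^2 .
\]
Since $P\sin\tau=-h^2U'$, the equation for $U$ gives
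\begin{equation}\label{P}
\frac d{d\tau}(P\sin\tau)=\rho\cos\tau,\qquad P^2\sin^2\tau=\int_0^\xi H^2\,d(\sin^2\tau).
\end{equation}
Thus $P^2$ is a running average of the nondecreasing function $H^2$. So $P$ is nondecreasing and $H(0)\le P\le H$.

We normalize $h$ so that $P(\pi/2)=1$. By Lemma \ref{ground}, the functions $h$, $P$, $\tau'$, $\rho$ are then $1+O(\e)$ and bounded below by $c$. Extend $\tau$ to $\R$ so that $\tau(\xi)-\xi$ is odd and $\pi$-periodic. From now on we regard $P$ and $\rho$ as even $\pi$-periodic functions of $\tau$, and we set
\[
D_k(\tau)=(1-P)\tan^k\tau,\qquad k=0,1,2 .
\]

\begin{lemma}\label{D}
We have $D_0,D_2\ge0$ and $|D_k|\le C\e$. The function $D_1$ is Lipschitz and $\rho-1=D_2-D_1'$. There is an absolute $\delta\in(0,1)$ such that $D_0\ge c\e$ whenever $\operatorname{dist}(\tau,\pi\Z)\le\delta$.
\end{lemma}
\begin{proof}
We know that $0\le D_0\le C\e$. By \eqref{P}, on $[0,\pi/2]$,
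\[
D_1\cos\tau=D_0\sin\tau=\int_\tau^{\pi/2}(\rho(z)-1)\cos z\,dz .
\]
Hence $D_0\le C\e\cos^2\tau$, and differentiation gives $\rho-1=D_2-D_1'$.

The function $\tau'=bP/H$ has mean $1$ on $[0,\pi/2]$. So $H(\pi/2)\ge bH(0)\ge H(0)+c\e$. Since $|H'|\le C\e$, we have $H\ge H(0)+c\e$ on an interval of fixed length. Then \eqref{P} at $\pi/2$ gives $1\ge H(0)^2+c\e$. Using $|H'|\le C\e$ again, we get $P\le H\le1-c\e$ in a fixed neighborhood of $0$.
\end{proof}

\subsection{Large values of $\beta$}

\begin{proposition}\label{large}
There is an absolute constant $\beta_0$ such that, for large $n$:
\begin{enumerate}[i)]
\item $N(\beta)\ge N_*(\beta)$ for all $\beta\ge\beta_0$;
\item $N(\beta)\ge N_*(\beta)+c\,\e n-1$ for $R/8\le\beta\le R/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $\beta\le R$. We build one negative direction from each nodal interval of $J_\beta$.

\smallskip
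\noindent\emph{Step 1: the change of variable.} Let $\kappa=0$ in case i), and let $\kappa\in(0,1)$ be a small constant in case ii). Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $[0,X]$, $\zeta=1$ on $[2X,\infty)$ and $|\zeta'|\le2/X$. Set
\[
s=S(\sigma)=\sigma+\zeta(\sigma)\big(\tau(\xi)-\xi\big)+\e\,\frac{C_0\sigma}{1+\sigma}+\e\kappa\,(\sigma-R/2)_+ .
\]
We have $S'\ge1-\zeta+\zeta\tau'(\xi)-C/X$, so we can fix $X$ with $S'\ge c$. Since $\tau(n\pi)=n\pi$, Lemma \ref{asymptotics} allows us to fix $C_0$ so that, for large $n$,
\begin{equation}\label{end}
S(\sigma_n)\ge R+\e\kappa R/4 .
\end{equation}
As $S(0)=0$, we have $c\sigma\le s\le C\sigma$. Put
\[
K(s)=1-\frac{\beta^2-1/4}{s^2},\qquad\mu(s)=\frac1{(1+s)^2}+\kappa\mathbf 1_{\{\sigma>R/2\}},\qquad\theta(s)=\tau(\xi(\sigma)).
\]
The definitions and \eqref{close} give
\begin{equation}\label{errors}
\begin{gathered}
S'=\tau'(\xi)+O(\e\mu),\qquad\theta'=1+O(\mu),\\
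|K(\sigma)-K(s)|\le C\e\big(\mu+K'(s)\big),\qquad s^{-2}+\mu|K(s)|\le C\big(\mu+K'(s)\big).
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Step 2: the test functions.} Let $J\subset(0,R+\e\kappa R/4)$ be a nodal interval of $J_\beta$. Let $\phi=\sqrt s\,|J_\beta(s)|$ on $J$ and $\phi=0$ elsewhere. Then $\phi''=-K\phi$ on $J$, and
\begin{equation}\label{virial}
\int_J\phi'^2=\int_JK\phi^2 .
\end{equation}
Set $\chi(\sigma)=h(\xi(\sigma))\,\phi(S(\sigma))$, which is admissible by \eqref{end}. Expanding $(\chi'-\eta(\xi)\chi)^2$ and integrating by parts, we find
\[
\mathcal Q_\beta(\chi)=\int h(\xi)^2\Big[\big(S'\phi'+(\xi'-1)\eta(\xi)\phi\big)^2+\Big(\frac{\beta^2\gamma^{-2}-1/4}{\sigma^2}-b^2+g\Big)\phi^2\Big]d\sigma,
\]
where $g=W(\xi)-V-(\xi'-1)\eta'(\xi)$. Since $b\ge1/\gamma$,
\[
\frac{\beta^2\gamma^{-2}-1/4}{\sigma^2}-b^2\le-b^2K(\sigma)+\frac{C\e}{\sigma^2}.
\]
By \eqref{close} and Lemma \ref{ground}, $\int_\sigma^{\sigma+1}|g|\le C\e(1+\sigma)^{-2}$. The embedding $H^1\subset L^\infty$ on unit intervals then bounds the term containing $g$ by $C\e\mathcal R$, where
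\[
\mathcal R=\int_J\mu\,(\phi^2+\phi'^2)+K'\phi^2\,ds .
\]
We pass to the variable $s$ and use \eqref{errors}, then \eqref{virial} and Lemma \ref{D}:
\begin{equation}\label{form}
\begin{aligned}
\mathcal Q_\beta(\chi)&\le\int_J\big[P\phi'^2-\rho K\phi^2\big]ds+C\e\mathcal R\\
&=-\int_J\big[D_0\phi'^2+(D_2-D_1')K\phi^2\big]ds+C\e\mathcal R .
\end{aligned}
\end{equation}
Here $P$, $\rho$, $D_k$ and $D_1'$ are evaluated at $\theta(s)$. We now show that $\mathcal Q_\beta(\chi)<0$ if $\beta$ is large and $\kappa$ is small.

\smallskip
\noindent\emph{Step 3: the first nodal interval.} Let $J=(0,j)$ with $j=j_{\beta,1}$. By \eqref{airy}, $\mu=(1+s)^{-2}\le CK'$ on $J$. Let $\bar D_0\ge c\e$ and $\bar D_2\ge0$ be the mean values of $D_0$ and $D_2$. The functions $D_0-\bar D_0$ and $D_2-D_1'-\bar D_2$ are $O(\e)$ and have periodic primitives of size $O(\e)$. We integrate by parts in \eqref{form} and use \eqref{errors} and \eqref{virial}:
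\[
\mathcal Q_\beta(\chi)\le-(\bar D_0+\bar D_2)\int_J\phi'^2+C\e\Big[\mathcal R+\phi'(j)^2+\int_J|(\phi'^2)'|+\int_J|(K\phi^2)'|\Big].
\]
The function $\phi'^2+K\phi^2$ has derivative $K'\phi^2$, so it increases from $0$ to $\phi'(j)^2$. The function $\phi'$ increases up to the zero of $K$ and decreases afterwards. It follows that $\phi'^2\le\phi'(j)^2$ on $J$, and that the bracket is at most $C\phi'(j)^2$.

By \eqref{airy}, $0\le K\le C\beta^{-2/3}$ on $[j-\beta^{1/3},j]$. Hence $|\phi'|\ge|\phi'(j)|/2$ on $[j-c\beta^{1/3},j]$, and
\[
\mathcal Q_\beta(\chi)\le\e\,(C-c\beta^{1/3})\,\phi'(j)^2<0 .
\]

\smallskip
\noindent\emph{Step 4: the other nodal intervals.} Let $s_J\ge j_{\beta,1}$ be the left endpoint of $J$. By \eqref{airy}, on $J$ we have $c\beta^{-2/3}\le K<1$ and $K'/K\le C$. Thus $\pi\le|J|\le C\beta^{1/3}$, and $s\le2s_J$ on $J$. Integrating only the term with $D_1'$ by parts in \eqref{form}, we obtain
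\begin{equation}\label{square}
\mathcal Q_\beta(\chi)\le-\int_J(1-K)D_0\,\phi'^2-\int_JKD_0\,(\phi'+\phi\tan\theta)^2+C\e\mathcal R .
\end{equation}

Divide $J$ into pieces of length between $\pi$ and $2\pi$. Since $\theta'$ is close to $1$, each piece contains an interval of length $\delta/2$ on which $D_0\ge c\e$. The function $z=\phi'$ solves $z''-(K'/K)z'+Kz=0$, whose coefficients are bounded. So its $L^2$ norm on a piece is at most $C$ times its $L^2$ norm on that interval. Hence $\int_JD_0\phi'^2\ge c\e\int_J\phi'^2$.

By \eqref{virial}, $K(s_J)\int_J\phi^2\le\int_J\phi'^2$. So \eqref{square} gives
\[
\mathcal Q_\beta(\chi)\le-\e\Big[c\,\frac{\beta^2}{s_J^2}-\frac C{K(s_J)}\Big(\frac1{s_J^2}+\frac{\beta^2}{s_J^3}+\kappa_J\Big)\Big]\int_J\phi'^2,
\]
where $\kappa_J=\kappa$ if $J$ meets $\{\sigma>R/2\}$ and $\kappa_J=0$ otherwise. The first two error terms are at most $C\beta^{-1/3}\beta^2/s_J^2$. If $\kappa_J\ne0$, we are in case ii) and $R/3\le s_J\le2R$. Then $K(s_J)\ge7/16$ and $\beta/s_J\ge1/16$. So the bracket is positive if $\beta$ is large and $\kappa$ is small.

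\smallskip
\noindent\emph{Step 5: counting.} The supports of the functions $\chi$ have disjoint interiors. Therefore
\[
N(\beta)\ge\#\{i:\ j_{\beta,i}\le R+\e\kappa R/4\}.
\]
This is i). It also gives ii), because for $\beta\le R/4$ every interval of length $2\pi$ in $(R,\infty)$ contains a zero of $J_\beta$.
\end{proof}

\subsection{Bounded values of $\beta$}

\begin{proposition}\label{bounded}
Let $\e$ be small and $n$ large. If $i<n$ and $\beta_i^*\le\beta_0$, then $\beta_i>\beta_i^*$.
\end{proposition}
\begin{proof}
Let $\beta=\beta_i^*\in[1,\beta_0]$, $\nu=\beta/\gamma$ and $\chi=\sqrt\sigma\,\psi_\beta=\sigma^{\nu+1/2}\hat\chi$, with $\hat\chi(0)=1$. Then
\[
\hat\chi'(\sigma)=-\int_0^\sigma(r/\sigma)^{2\nu+1}V\hat\chi\,dr .
\]
By Lemma \ref{asymptotics} and Gronwall's lemma, $\chi(\sigma_0)$ and $\chi'(\sigma_0)$ differ by $O(\e)$ from their values for $p=1$.

For $\sigma\ge\sigma_0$ let $\mathcal D=y'^2-yy''$, so that $c\le\mathcal D\le C$. Define
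\[
\chi_1=\chi'y'-\chi y'',\qquad\chi_2=\frac{\chi y'-\chi'y}{\mathcal D}.
\]
Then $\chi=\chi_1y/\mathcal D+\chi_2y'$, and the equations for $\chi$ and $y$ give
\[
\chi_1'=\frac{\nu^2}{\sigma^2}\,y'\chi-\frac{y\chi}{2\sigma^3},\qquad
\chi_2'=\e\,\frac{\lambda|y|^q}{\mathcal D^2}\,\chi_1-\frac{\nu^2y\chi}{\sigma^2\mathcal D}+\frac{y^2\chi_2}{2\sigma^3\mathcal D}.
\]
So the argument $\varphi$ of $\chi_1+\mathrm i\chi_2$ satisfies
\[
\varphi'=\e\,\frac{\lambda|y|^q}{\mathcal D^2}\cos^2\varphi+F_p(\sigma,\varphi).
\]
By Lemma \ref{asymptotics}, $|F_p|+|\partial_\varphi F_p|\le C\sigma^{-2}$ and $|F_p-F_1|\le C\e\sigma^{-2}$.

Let $\theta_\chi$ and $\theta_y$ be the continuous arguments of $\chi'+\mathrm i\chi$ and $y'+\mathrm iy$ which vanish at $\sigma=0$. Then $\chi_2$ has the sign of $\sin(\theta_\chi-\theta_y)$, and where it vanishes $\chi_1$ has the sign of $\cos(\theta_\chi-\theta_y)$. We can therefore choose $\varphi$ on the same side of each multiple of $\pi$ as $\theta_\chi-\theta_y$. By Sturm's theorem,
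\[
\beta_i>\beta\quad\Longleftrightarrow\quad\varphi(\sigma_n)>(i-n)\pi .
\]
The corresponding angle $\varphi_*$ for $p=1$ satisfies $\varphi_*(R)=(i-n)\pi$.

Let $\bar\varphi$ solve $\bar\varphi'=F_p(\sigma,\bar\varphi)$ with $\bar\varphi(\sigma_0)=\varphi(\sigma_0)$. By Gronwall's lemma, $|\bar\varphi-\varphi_*|\le C\e$ on $[\sigma_0,\infty)$, and
\[
c\,\e\,\mathcal I(\sigma)\le\varphi(\sigma)-\bar\varphi(\sigma)\le C\e\,\mathcal I(\sigma),\qquad\mathcal I(\sigma):=\int_{\sigma_0}^\sigma|y|^q\cos^2\varphi .
\]
Suppose that $\varphi(\sigma_n)\le(i-n)\pi$. Since $\sigma_n=R+O(\e)$, we get $\mathcal I(\sigma_n)\le C$. Hence $\varphi=\varphi_*+O(\e)$ on $[\sigma_0,\sigma_n]$. On $[\sigma_n/2,\sigma_n]$ this gives $\varphi=(i-n)\pi+O(\e+1/n)$, so $\cos^2\varphi\ge1/2$ there. Then $\mathcal I(\sigma_n)\ge cn$, which is impossible for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
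The case $p\ge5/2$ was settled in Section \ref{s3}. Let $\e\le3/2$ and let $n$ be large. For $\beta\le\beta_0$, Proposition \ref{large} i) gives $N(\beta)\ge N_*(\beta_0)\ge n-C\ge N_*(\beta)-C$. Using both parts of that proposition and $\beta_n\le1$, we obtain
\[
\sum_{i<n}(\beta_i-\beta_i^*)\ge\int_0^\infty(N-N_*)\,d\beta-1\ge\frac R8(c\,\e n-1)-C .
\]
So there is an absolute $C_1$ such that condition ii) of Lemma \ref{criterion} holds if $\e n\ge C_1$.

If $\e n<C_1$, then $\e$ is small, and Proposition \ref{bounded} gives $\beta_i>\beta_i^*$ when $\beta_i^*\le\beta_0$. When $\beta_i^*>\beta_0$ we have $N(\beta_i^*)\ge N_*(\beta_i^*)=i$, so again $\beta_i>\beta_i^*$. Thus condition i) holds. This proves \eqref{optimal}.

Finally, fix $n$ and $\alpha$ and let $p\to1$. By \cite[Theorem 1.1]{A}, $\|u\|_\infty^{p-1}\to(aR)^2$ and $u/\|u\|_\infty\to\pm J_0(R|x|^a)$ uniformly. So the eigenvalues of the linearized operator converge to those of $-\Delta-(aR)^2|x|^\alpha$. This operator has exactly $M(n,\alpha)$ nonpositive eigenvalues. Hence $m(u)\le M(n,\alpha)$ for $p$ close to $1$.
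\end{proof}

\section{General nonlinearities: proof of Theorem \ref{attained}}\label{s5}

Like the extremal solutions of \cite{DIP}, our examples are towers of bubbles. We add one bubble at a time at the origin, changing $f$ only outside the range of the previous solution.

Fix $\beta'=1/(2a)<1$ and $\beta''=(\lfloor a\rfloor+1)/a>1$. We call $(f,v,T)$ an \emph{$n$-triple} if $f\in C^2(\R)$, $v$ solves \eqref{ode} on $(-\infty,T]$, $v(-\infty)\in\R\setminus\{0\}$, $v(T)=0$, and $v$ has exactly $n$ zeros in $(-\infty,T]$, all simple. Let $\mathcal Z(\beta)\ge N(\beta)$ be the number of zeros of $\psi_\beta$ in $(-\infty,T]$.

\begin{lemma}\label{bubble}
Given an $n$-triple $(f,v,T)$, there are $\Lambda,\mu>0$ and an $(n+1)$-triple with nonlinearity $f(u)+\mu(|u|-\Lambda)_+^3\operatorname{sgn}u$, whose counting function $\tilde{\mathcal Z}$ satisfies
\[
\tilde{\mathcal Z}(0)\le\mathcal Z(0)+1,\qquad\tilde{\mathcal Z}(\beta')\le\mathcal Z(\beta')+1,\qquad\tilde{\mathcal Z}(\beta'')\le\mathcal Z(\beta'').
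\]
\end{lemma}
\begin{proof}
Here constants may depend on the triple and on $\alpha$. By symmetry we assume $A:=v(-\infty)<0$. Fix $\Lambda>2\sup|v|$.

\smallskip
\noindent\emph{The bubble.} The positive radial solution of $-\Delta u=u^3$ in $B$ gives a solution $\Phi$ of $\Phi''+e^{2s}\Phi_+^3=0$ on $\R$. It is bounded and positive for $s<0$, and equals $-ks$ for $s\ge0$, with $k>0$. Let $\Psi_\beta$ solve $\Psi''+(3e^{2s}\Phi_+^2-\beta^2)\Psi=0$ and be bounded at $-\infty$.

The function $\Psi_1=-e^{-s}\Phi'$ is positive and decays at both ends. The function $\Psi_0=\Phi+\Phi'$ has exactly one zero, because $\Phi'/\Phi$ decreases from $0$ to $-\infty$ on $(-\infty,0)$. So $-1$ is the only negative eigenvalue of $-d^2/ds^2-3e^{2s}\Phi_+^2$ on $\R$. It follows that $\Psi_{\beta'}$ has one zero, $\Psi_{\beta''}$ has none, and both grow exponentially at $+\infty$. Fix $s_0>0$, beyond these zeros, with $\Psi_\beta'/\Psi_\beta>0$ at $s_0$ for $\beta\in\{0,\beta',\beta''\}$.

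\smallskip
\noindent\emph{The new solution.} For large $L$ set $\delta=(\Lambda-A)/(kL)$, $\mu=e^{2L}\delta^{-2}$ and $t_L=s_0-L$. Let $v_L$ solve the equation with the new nonlinearity and $v_L(-\infty)=\Lambda+\delta\Phi(-\infty)$. The function $\Phi_L(s)=(v_L(s-L)-\Lambda)/\delta$ satisfies, while $v_L>-\Lambda$,
\[
\Phi_L''+e^{2s}\big[(\Phi_L)_+^3+e^{-2L}\delta^{-1}f(v_L)\big]=0 .
\]
Hence $\Phi_L\to\Phi$ in $C^1(-\infty,s_0]$ as $L\to\infty$. For $t_L\le t\le0$, and as long as $|v_L|<\Lambda$, we have $|v_L''|\le Ce^{2t}$. Thus
\[
v_L'=-\frac{\Lambda-A+o(1)}L+O(e^{2t}),\qquad v_L=A+(\Lambda-A)\frac{|t|}L+o(1)+O(e^{2t}).
\]
Fix $\vartheta>0$ small and $t_0$ very negative. For large $L$, we get $v_L'<0$ on $[t_L,-\vartheta L]$ and $|v_L-A|<|A|/2$ on $[-\vartheta L,t_0]$. So $|v_L|<\Lambda$ on $[t_L,t_0]$, and $v_L$ has exactly one zero before $t_0$, which is simple.

Any locally uniform limit of $v_L$ solves \eqref{ode} and equals $A+O(e^{2t})$, so it is $v$. By continuous dependence, $v_L\to v$ in $C^1$ on a neighborhood of $[t_0,T]$. We obtain $(n+1)$-triples with endpoints $T_L\to T$.

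\smallskip
\noindent\emph{The linearized equation.} Let $\beta\in\{0,\beta',\beta''\}$, and let $\psi^L$ be the function $\psi_\beta$ associated with $v_L$. After normalization, $\psi^L(s-L)$ converges to $\Psi_\beta(s)$ for $s\le s_0$. For large $L$ it has the same number of zeros there, and $z=(\psi^L)'/\psi^L$ is positive and bounded at $t_L$.

On $[t_L,t_0]$ we have $z'=\beta^2-z^2-e^{2t}f'(v_L)$, with $|f'(v_L)|\le C$. We may assume $Ce^{2t_0}<1$. Then $-Ce^{2t}$ is a subsolution of this equation, so $z\ge-Ce^{2t}$. The equation also bounds $z$ from above. In particular $\psi^L$ has no zero in $[t_L,t_0]$.

Any limit of $\psi^L/\psi^L(t_0)$ solves the equation linearized at $v$. It is bounded at $-\infty$, by the lower bound for $z$. So it is a nonzero multiple of $\psi_\beta$. Since the zeros of $\psi_\beta$ are simple, $\psi^L$ has at most $\mathcal Z(\beta)$ zeros in $[t_0,T_L]$ for large $L$.
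\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{attained}}]
For $f=1$ and $v=1-e^{2t}/4$ we have a $1$-triple with $\mathcal Z\equiv0$. For $f(u)=u+u^3$ and $v(-\infty)=A\to0$, we have $v/A\to J_0(e^t)$, and $\psi_\beta$ tends to a multiple of $J_\beta(e^t)$. So a small $A$ gives a $1$-triple with $\mathcal Z(0)\le1$ and $\mathcal Z(\beta')=\mathcal Z(\beta'')=0$.

Apply Lemma \ref{bubble} to each of these triples $n-1$ times. In the second case the nonlinearity remains odd and satisfies \eqref{super}. Translating $t$, which multiplies $f$ by a positive constant, we arrange that $T=-\log a$. This gives radial solutions of \eqref{general} in $B$ with $n$ nodal sets. Since $\mathcal Z(\beta'')=0$, formula \eqref{formula} yields
\[
m(u)\le\mathcal Z(0)+2\lfloor a\rfloor\,\mathcal Z(\beta')\le\mathcal Z(0)+2\lfloor a\rfloor(n-1).
\]
Here $\mathcal Z(0)\le n-1$ in the first case and $\mathcal Z(0)\le n$ in the second. Theorem A gives the opposite inequalities.
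\end{proof}

\end{document}
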